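\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\newtheorem{Problem}[Prop]{\bf Problem}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathbf p}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title[BOCKSTEIN THEOREM FOR ANRS]{BOCKSTEIN THEOREM FOR ABSOLUTE NEIGHBORHOOD RETRACTS}
\author{Claude}
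\date{Autonomous unpublished manuscript}

\begin{abstract}
Bockstein's formula computes every cohomological dimension of a compactum from its dimensions over countably many basic groups. Cencelj, Dydak, Mitra and Vavpeti\v c named the metrizable spaces that obey this formula \emph{Bockstein spaces}, and asked whether every metric ANR is one. We show that the answer is negative, and that the least weight of a counterexample is exactly the continuum $\cc$. The same cardinal is the least weight of an ANR whose dimension is not detected by its compact subsets.

We prove the following two theorems.
\begin{Thm}\label{MainA}
There is a completely metrizable absolute retract $X$ of weight $\cc$ with $\dim(X)=\dim_{\Z}(X)=3$, such that $\dim_H(X)=2$ for every Bockstein group $H$ and $\dim(Y)\le 2$ for every subspace $Y$ of weight less than $\cc$.
\end{Thm}

\begin{Thm}\label{MainB}
If $X$ is a metrizable ANR of weight less than $\cc$, then
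$\dim_G(X)=\sup\{\dim_G(K)\mid K\subset X \text{ compact}\}$
for every Abelian group $G$. In particular, $X$ is a Bockstein space.
\end{Thm}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All ANRs and ARs in this paper are metrizable, and they need not be separable. We write $\check H^*$ for \v Cech cohomology and $H_*$, $H^*$ for the singular theories. The inequality $\dim_G(X)\le n$ means that $\check H^k(X,A;G)=0$ for all $k>n$ and all closed $A\subset X$. We put
$$\dim^c_G(X)=\sup\{\dim_G(K)\mid K\subset X\text{ compact}\}.$$
For an Abelian group $G$ let $F(G)=G/\Tor(G)$. For a set $l$ of primes, $\Z_{(l)}$ is the ring of rationals whose denominators have no prime factor in $l$.

The \emph{Bockstein groups} are $\Q$, $\Z_{(p)}$, $\Z/p$ and $\Z/p^\infty$. The \emph{Bockstein basis} $\sigma(G)$ contains $\Q$ if $F(G)$ is non-zero and divisible, and $\Z_{(p)}$ if $F(G)$ is not $p$-divisible. It contains $\Z/p^\infty$ if the $p$-torsion of $G$ is non-zero and divisible, and $\Z/p$ if the $p$-torsion is not divisible. (The larger basis of \cite{CDMV} would serve equally well.) The dimension theory of compacta rests on the following result, see \cite[Theorem 2.1]{Dr}.

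\begin{Thm}[Bockstein]\label{Bock}
For every compactum $X$ and every Abelian group $G$,
$$\dim_G(X)=\sup\{\dim_H(X)\mid H\in\sigma(G)\}.$$
\end{Thm}

A metrizable space for which this formula holds for all $G$ is a \emph{Bockstein space}. Dranishnikov, Repov\v s and Shchepin \cite{DRS} found a separable metric space for which it fails. It was natural to hope that good local homotopy could replace compactness.

\begin{Problem}[{\cite[Problem 4.3]{CDMV}}]\label{Pr}
Does the formula of Theorem \ref{Bock} hold for all metric ANRs?
\end{Problem}

Behind this lies the question whether the dimension of an ANR is visible on its compact subsets. For general metric spaces even separable subsets do not suffice, as Roy's space \cite{Roy} shows. For ANRs the question arose in metric geometry. Kleiner \cite{Kl}, following Gromov, conjectured a positive answer for spaces with curvature bounded above, and Lytchak \cite{Ly} recently proved this. For an arbitrary ANR, Lytchak's argument leaves a possible gap of one between the two dimensions. The gap closes if the top homology groups of open pairs are free, and he derives this freeness from the curvature bound.

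Theorems \ref{MainA} and \ref{MainB} settle both questions. Below weight $\cc$ no geometric assumption is needed. At weight $\cc$ the gap does occur, and it can be invisible to all Bockstein groups. We also show that no family of fewer than $\cc$ groups can replace the Bockstein groups for ANRs, and that there is a $3$-dimensional AR with a $5$-dimensional square.

The counterexample has three ingredients:
\begin{enumerate}
\item A $2$-dimensional compactum, called a ladder, which is attached to a shrinking sequence of loops and imposes infinitely many linear equations on their homology classes (Section \ref{Ladders}).
\item An estimate showing that ladders can be attached transfinitely often without leaving the class of complete ARs (\ref{Retraction} and \ref{AR}).
\item A maximality argument, based on Ekeland's principle, showing that any non-zero homomorphism from the first homology of the complement of a ball to $\Z$ would violate the equations of some ladder (\ref{NoHom}).
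\end{enumerate}
The ladder is modelled on Sklyarenko's compactified mapping telescope (see \cite[Example 2.7]{MS}). Its equations are those of Pontryagin's group of rank two and of the ladder system groups in \cite{EM}. The counting at the end of \ref{NoHom} is the classical proof that small reduced torsion-free groups are slender. The passage from free top homology to a bound on dimension is as in \cite{Ly}.

We will use three known facts.
\begin{itemize}
\item[(F1)] \v Cech and singular cohomology agree on pairs of ANRs. If $A$ is closed in an ANR $X$, then $\check H^k(X,A;G)=\varinjlim H^k(X,U;G)$, where $U$ runs over the open neighborhoods of $A$ \cite[Chapter 6]{Sp}.
\item[(F2)] For torsion groups $G$ the formula of Theorem \ref{Bock} holds for all metrizable spaces \cite[Theorem B(a)]{Dy}.
\item[(F3)] $\dim(X)=\dim_{\Z}(X)$ for every ANR $X$. This follows from \cite[Theorem 0.2]{HS}, see \cite[Theorem 3.1]{Ly}.
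\end{itemize}
We close the section with what can be said about ANRs of any weight.

\begin{Lem}\label{Fields}
Let $X$ be an ANR and let $G$ be $\Z/p$ or a divisible group. If $\dim^c_G(X)\le n$, then $H^k(X,U;G)=0$ for all $k>n$ and all open $U\subset X$.
\end{Lem}
\pf
A class $\xi\in H^k(X,U;G)$ is determined by its values on relative cycles, taken mod $p$ in the first case and with integer coefficients in the second. Each cycle lies in a compact pair $(K,K_0)\subset(X,U)$. By (F1) the restriction of $\xi$ to this pair comes from $\check H^k(K,K_0;G)=0$.
\epf

\begin{Cor}\label{Reduction}
Let $X$ be an ANR. If $\dim_{F(G)}(X)=\dim^c_{F(G)}(X)$, then $\dim_G(X)=\dim^c_G(X)$. This is always the case if $F(G)$ is divisible.
\end{Cor}
\pf
The inequality $\dim^c_G(X)\le\dim_G(X)$ holds for all $G$. By \ref{Fields} and (F1) it is an equality for $\Z/p$ and for divisible groups. By (F2) and \ref{Bock} it is then an equality for torsion groups. Finally, the coefficient sequence gives $\dim_G(X)\le\max\{\dim_{\Tor(G)}(X),\dim_{F(G)}(X)\}$, while \ref{Bock} gives $\dim^c_G(X)=\max\{\dim^c_{\Tor(G)}(X),\dim^c_{F(G)}(X)\}$.
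\epf

\begin{Lem}\label{TorsionFree}
Let $X$ be an ANR, $R=\Z_{(l)}$ and $\dim^c_R(X)\le n$. For every open $U\subset X$ the module $H_k(X,U;R)$ is zero for $k>n$ and torsion-free for $k=n$. In particular, $\dim(X)\le\dim^c_{\Z}(X)+1$.
\end{Lem}
\pf
Let $F$ be $\Q$, or $\Z/p$ with $p\in l$. The Bockstein inequalities \cite[Section 2]{Dr} give $\dim^c_F(X)\le n$, so $H_k(X,U;F)=0$ for $k>n$ by \ref{Fields}. Hence $H_k(X,U;R)$ is torsion for $k>n$ and torsion-free for $k\ge n$. The last claim follows from universal coefficients, (F1) and (F3).
\epf

\section{Free neighborhoods}

The module $H_n(X,U;R)$ in \ref{TorsionFree} need not be free, even for compact $X$, as Sklyarenko's example shows. We prove that it is free for a well chosen $U$ if the weight is small.

\begin{Prop}\label{Free}
Let $X$ be an ANR of weight less than $\cc$, let $R=\Z_{(l)}$ and let $\dim^c_R(X)\le n$. Every open neighborhood $V$ of a closed set $A\subset X$ contains an open neighborhood $U$ of $A$ such that $H_n(X,U;R)$ is a free $R$-module.
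\end{Prop}
\pf
All homology in this proof has coefficients in $R$. Let $\kappa<\cc$ be an infinite cardinal not smaller than the weight of $X$. Choose $t\colon X\to[0,1]$ equal to $0$ on $A$ and to $1$ off $V$, and a compatible metric in which $t$ is $1$-Lipschitz. For $0<s<1$ put
$$U_s=\{x\mid t(x)<s\},\qquad \HH_s=H_n(X,U_s).$$
We will find $s$ for which $\HH_s$ is free.

\emph{Step 1: a filtration.} For each $i\ge1$ there are a simplicial complex $N_i$ with the weak topology and at most $\kappa$ simplices, and maps $u_i\colon X\to N_i$ and $v_i\colon N_i\to X$, such that $v_iu_i$ is $1/i$-homotopic to the identity and the $v_i$-image of each simplex has diameter less than $1/i$. One takes the nerve of a fine locally finite open cover, see \cite[Chapter IV]{Hu}. Let $N_{i,s}$ be the subcomplex formed by the simplices that $v_i$ maps into $U_s$. If $s'-s>2/i$, then the inclusion $(X,U_s)\to(X,U_{s'})$ is homotopic to the composition
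\begin{equation}\label{Factor}
(X,U_s)\xrightarrow{\ u_i\ }(N_i,N_{i,s'})\xrightarrow{\ v_i\ }(X,U_{s'}).
\end{equation}

Call a subcomplex $S$ of $\bigsqcup_iN_i$ \emph{saturated} if $u_jv_i(S\cap N_i)\subset S$ for all $i,j$. Compact sets lie in finite subcomplexes, so each simplex lies in a countable saturated subcomplex. Unions of saturated subcomplexes are saturated. Hence there is an increasing chain $(S_\alpha)_{\alpha\le\kappa}$ of saturated subcomplexes from $\emptyset$ to $\bigsqcup_iN_i$, in which we take unions at limit ordinals and add countably many simplices at successor ordinals. Put $N_i^\alpha=S_\alpha\cap N_i$.

Let $\HH_s^\alpha\subset\HH_s$ be the sum, over all $i$, of the images of $H_n(N_i^\alpha,N_i^\alpha\cap N_{i,s})$ under $v_i$. For fixed $s$ these modules form a continuous chain starting at $0$. The quotients $\HH_s^{\alpha+1}/\HH_s^\alpha$ are countable, since each step adds countably many simplices. Cycles have compact carriers, so
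\begin{equation}\label{Left}
\HH_s=\varinjlim_{r<s}\HH_r,\qquad \HH_s^\alpha=\varinjlim_{r<s}\HH_r^\alpha .
\end{equation}
Together with \eqref{Factor} this gives $\HH^\kappa_s=\HH_s$. In particular $|\HH_s|\le\kappa$.

\emph{Step 2: a finiteness property.} Fix $s<s'$, an ordinal $\alpha$ and a compact set $K\subset X$. We claim that there is a finitely generated module $\Phi\subset\HH_{s'}$, equal to $0$ if $K=\emptyset$, with the following property.
\begin{itemize}
\item[$(*)$] If a non-zero integer multiple $mh$, $m\neq 0$, of $h\in\HH_s$ lies in the sum of $\HH_s^\alpha$ and the image of $H_n(K,K\cap U_s)$, then the image of $h$ in $\HH_{s'}$ lies in $\HH^\alpha_{s'}+\Phi$.
\end{itemize}
Choose $j$ with $s'-s>2/j$. Let $M$ be the smallest subcomplex of $N_j$ containing $N_j^\alpha\cup u_j(K)$. Let $O$ be the open star of $M$ in the barycentric subdivision of $N_j$. It deforms into $M$ in such a way that no point leaves its carrier simplex.

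The open set $W=u_j^{-1}(O)$ contains $K$ and, by saturation, all the sets $v_i(N_i^\alpha)$. Thus $mh$ vanishes in $H_n(X,U_s\cup W)$. This module is torsion-free by \ref{TorsionFree}, so $h$ vanishes there too. By exactness and excision $h$ comes from $H_n(W,W\cap U_s)$. By \eqref{Factor} and the deformation of $O$, the image of $h$ in $\HH_{s'}$ comes from $H_n(M,M\cap N_{j,s'})$. Only finitely many simplices of $M$ lie outside $N_j^\alpha$, and none if $K=\emptyset$. So this last module is finitely generated modulo the image of $H_n(N_j^\alpha,N_j^\alpha\cap N_{j,s'})$, and the claim follows.

As a first consequence, every $\HH_s/\HH_s^\alpha$ is torsion-free. Indeed, by \eqref{Left} a relation $mh\in\HH_s^\alpha$ already holds at some level $r<s$, and $(*)$ for $r<s$ and $K=\emptyset$ gives $h\in\HH_s^\alpha$.

\emph{Step 3: the choice of $s$.} Consider a rational $r\in(0,1)$, a finite set $\Theta\subset\HH_r$ and an ordinal $\alpha<\kappa$. The rank of the span of $\Theta$ in $\HH_s/\HH_s^\alpha$ is a non-increasing function of $s\in(r,1)$, so it has finitely many discontinuities. There are at most $\kappa<\cc$ triples $(r,\Theta,\alpha)$. Fix $s\in(0,1)$ which is a discontinuity for none of them.

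Let $\Lambda\subset\HH_s/\HH_s^\alpha$ be a submodule of finite rank. Choose a rational $r<s$ and a finite set $\Theta\subset\HH_r$ which represents a maximal independent subset of $\Lambda$. Let $K$ be a compact set carrying cycles that represent $\Theta$. By the choice of $s$, the set $\Theta$ stays independent in $\HH_{s'}/\HH_{s'}^\alpha$ for some $s'>s$. As $\Lambda$ is torsion-free, it maps injectively to $\HH_{s'}/\HH_{s'}^\alpha$. By $(*)$ its image lies in a finitely generated module. So $\Lambda$ is finitely generated.

The countable torsion-free module $\HH_s^{\alpha+1}/\HH_s^\alpha$ is therefore the union of a sequence of finitely generated pure submodules, each a direct summand of the next. Hence it is free (this is Pontryagin's criterion). It follows that $\HH_s\cong\bigoplus_{\alpha<\kappa}\HH_s^{\alpha+1}/\HH_s^\alpha$ is free.
\epf

\section{Ladders}\label{Ladders}

Fix a sequence $\pp=(p_0,p_1,\dots)$ of primes, with repetitions allowed. Put
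$$m_0=1,\qquad m_{k+1}=p_km_k,\qquad \Q_{\pp}=\bigcup_k m_k^{-1}\Z\subset\Q .$$
The group $\Ext(\Q_{\pp},G)$ vanishes exactly when every system of equations
\begin{equation}\label{System}
b_k=g_k+p_kb_{k+1},\qquad k\ge0,
\end{equation}
with given $g_k\in G$ has a solution $(b_k)$ in $G$. This holds if $G$ is $p_k$-divisible for all but finitely many $k$. It also holds if $G$ is a compact group, since each finite part of \eqref{System} is solvable.

Let $L$ be a circle with an arc attached by one end, and let the free end $*$ of the arc be the base point. For $k\ge0$ let $L_k$ be a copy of $L$, let $A_k\subset L_k$ be its circle, and let $B_k$ be a pointed circle. Put
$$\Gamma_k=L_0\vee\dots\vee L_{k-1}\vee B_k .$$
Let $\phi_k\colon\Gamma_k\to\Gamma_{k+1}$ be the identity on $L_0,\dots,L_{k-1}$. On $B_k$ let it be the edge path which runs along the arc of $L_k$, once around $A_k$, back to $*$, and then $p_k$ times around $B_{k+1}$.

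Given numbers $h_0>h_1>\cdots$ tending to $0$, form the mapping telescope
$$P^\circ=\bigsqcup_{k\ge 0}\Gamma_k\times[h_{k+1},h_k]\Big/(x,h_{k+1})\sim(\phi_k(x),h_{k+1}).$$
The second coordinate is a proper map $\tau\colon P^\circ\to(0,h_0]$, called the \emph{height}. The telescope contains the strips $L_k\times(0,h_{k+1}]$. Add to each strip the set $(L_k\setminus\{*\})\times\{0\}$, with the product topology near it. Call the resulting space $P$, and let $P_0=P\setminus P^\circ$ be its part of height $0$. Then $P$ is a locally compact $2$-dimensional polyhedron, $P_0$ is a closed $1$-dimensional subpolyhedron, and $P^\circ\subset P$ is a homotopy equivalence.

\begin{Def}
The \emph{ladder} is the one-point compactification $\hat P=P\cup\{\infty\}$. Its \emph{base} is $\hat P_0=P_0\cup\{\infty\}$.
\end{Def}

\begin{Lem}\label{OpenInP}
If $\Ext(\Q_{\pp},G)=0$, then $H^2(V,V\cap P_0;G)=0$ for every open $V\subset P$.
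\end{Lem}
\pf
We have $H_2(P)=0$, and $H_1(P)=\varinjlim H_1(\Gamma_k)$ has generators $[A_k]$, $[B_k]$ and relations $[B_k]=[A_k]+p_k[B_{k+1}]$. The classes $[A_k]$ form a basis of $H_1(P_0)$ and stay independent in $H_1(P)$, with quotient $\Q_{\pp}$. Hence $H_2(P,P_0)=0$, and $H_1(P,P_0)$ is the direct sum of $\Q_{\pp}$ and a free group.

Let $K$ run over an increasing sequence of compact subpolyhedra of $V$ whose interiors cover $V$, and put $D=\varinjlim H_2(P,P_0\cup K)$. The exact sequences of the triples $(P,P_0\cup K,P_0)$ show that $H_2(V,V\cap P_0)=0$ and give an exact sequence
$$0\to D\to H_1(V,V\cap P_0)\to H_1(P,P_0).$$
The vanishing of $\Ext(-,G)$ passes to subgroups and to extensions. So it suffices to show that $D$ is free.

An element of $D$ is represented by a finite piecewise linear $2$-chain $c$ with boundary in some $P_0\cup K$, and it is zero exactly when $c$ lies in $V$. Fix a triangulation of $(P,P_0)$. For an oriented triangle $\Delta$ and a point $x\in\Delta\setminus V$, the chain $c$ has a constant multiplicity at the interior points of $\Delta$ close to $x$. All these multiplicities vanish exactly when $c$ lies in $V$. Thus $D$ embeds in a product of copies of $\Z$. It is countable, and countable subgroups of such a product are free by the Baer--Specker theorem \cite[Theorem 19.2]{Fu}.
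\epf

We now attach a ladder to a space. For the rest of this section $E$ is a Banach space and $r\colon E\to X$ is a retraction onto a subset $X$. The space $E\oplus\ell^1$ has the norm $\|(x,v)\|=\|x\|+\|v\|$, and we identify $E$ with $E\oplus0$.

\begin{Def}
A \emph{null sequence in $X$ at $z$} is a sequence of maps $\lambda_k\colon(L_k,*)\to(X,z)$ such that the numbers
$$\varepsilon_k=\sup\{\|\lambda_j(x)-z\|\mid j\ge k,\ x\in L_j\}$$
tend to $0$.
\end{Def}

Given a null sequence, use the heights $h_{k+1}=2\varepsilon_k+2^{1-k}$ for $k\ge 0$ and $h_0=h_1+1$. Thus
\begin{equation}\label{Heights}
h_1\ge2,\qquad h_{k+1}>2\varepsilon_k .
\end{equation}
Let $\rho'_j\colon\Gamma_j\to X$ equal $\lambda_i$ on each $L_i$ and the constant $z$ on $B_j$. For fixed $k$ the maps $\rho'_j\phi_{j-1}\cdots\phi_k$ converge uniformly as $j\to\infty$, because the $j$-th map is within $\varepsilon_j$ of all later ones. The limits $\rho_k\colon\Gamma_k\to X$ satisfy $\rho_k=\rho_{k+1}\phi_k$ and $\rho_k|L_i=\lambda_i$, and $\rho_k(B_k)$ lies within $\varepsilon_k$ of $z$. They define a map $\rho\colon P^\circ\to X$ which does not change when a point slides down the telescope.

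Choose an embedding $\iota$ of $P^\circ$ in the unit sphere of $\ell^1$. Define $q\colon\hat P\to X\times\ell^1$ by
$$q(y)=\bigl(\rho(y),\tau(y)\iota(y)\bigr)\ \text{ for } y\in P^\circ,$$
by $q(x,0)=\lambda_k(x)$ for $x\in L_k\setminus\{*\}$, and by $q(\infty)=z$. This map is clearly continuous on $P$. For $\delta>0$, the sets on which $\tau\ge\delta$, or on which the first coordinate of $q$ is at distance at least $\delta$ from $z$, are compact in $P$. So $q$ is also continuous at $\infty$.

We say that the closed set
$$X'=X\cup q(\hat P)\subset E\oplus\ell^1$$
is obtained from $X$ by \emph{attaching a ladder along} $(\lambda_k)$. Note that $q^{-1}(X)=\hat P_0$ and that $q$ maps $P^\circ$ homeomorphically onto $T=X'\setminus X$.

\begin{Lem}\label{Retraction}
There is a retraction $\Phi\colon X\times\ell^1\to X'$ such that
$$\|\Phi(x,v)-(x,0)\|\le3\|v\|.$$
In particular $X'$ is a retract of $E\oplus\ell^1$.
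\end{Lem}
\pf
For $(x,v)\in T$ and $0<u\le1$ let $\Psi(x,v,u)\in T$ be obtained by sliding the point down the telescope from height $\|v\|$ to height $u\|v\|$. Its first coordinate is $x$ and its second coordinate has norm $u\|v\|$. So $\Psi$ extends continuously by $\Psi(x,v,0)=(x,0)$.

The set $T$ is an ANR and is closed in $\Omega=X\times(\ell^1\setminus0)$. Take a retraction $(x,v)\mapsto(x',v')$ of an open neighborhood $O\subset\Omega$ onto $T$. After shrinking $O$ we have on it
$$\|v'\|<2\|v\|,\qquad \max_{0\le u\le1}\|r((1-u)x+ux')-x\|<\|v\|,$$
since these conditions are open and hold on $T$. Let $\chi\colon\Omega\to[0,2]$ be continuous, equal to $2$ on $T$, and with support in $O$. Put
$$\Phi(x,v)=\begin{cases}
(x,0)&\text{if }(x,v)\notin O,\\
\bigl(r((1-\chi)x+\chi x'),0\bigr)&\text{if }(x,v)\in O\text{ and }\chi\le1,\\
\Psi(x',v',\chi-1)&\text{if }(x,v)\in O\text{ and }\chi\ge1,
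\end{cases}$$
where $\chi=\chi(x,v)$. This map fixes $X'$ and is continuous on $\Omega$. The two conditions give the estimate, and the estimate gives continuity at the points with $v=0$. Finally, $(w,v)\mapsto\Phi(r(w),v)$ retracts $E\oplus\ell^1$ onto $X'$.
\epf

\begin{Lem}\label{OneStep}
Let $U'\subset X'$ be open and let $U=U'\cap X$. Then $H^k(U',U;G)=0$ for $k\ge3$. If $\Ext(\Q_{\pp},G)=0$, the same holds for $k=2$.
\end{Lem}
\pf
Put $V=q^{-1}(U')$ and $V_0=V\cap\hat P_0$. The map $q\colon(V,V_0)\to(U',U)$ is closed and takes $V\setminus V_0$ bijectively onto $U'\setminus U$. By strong excision \cite[Theorem 6.6.5]{Sp} and (F1),
$$H^k(U',U;G)\cong\check H^k(V,V_0;G).$$
Since $\dim(V)\le2$, this proves the first claim. The case $U'=X'$ shows that $\check H^2(\hat P,\hat P_0;G)=0$, because $X$ and $X'$ are contractible.

Let $\Ext(\Q_{\pp},G)=0$. If $\infty\notin V$, apply \ref{OpenInP}. If $\infty\in V$, the open cover $\{V,P\}$ of $\hat P$ gives an exact sequence
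$$\check H^2(\hat P,\hat P_0;G)\to\check H^2(V,V_0;G)\oplus H^2(P,P_0;G)\to H^2(V\cap P,V\cap P_0;G),$$
and both outer groups are zero.
\epf

\section{The spaces $X(\pp)$}

For an ordinal $\alpha\le\cc$ let $E_\alpha=\ell^1(\alpha\times\N)$, so that $E_{\alpha+1}=E_\alpha\oplus\ell^1$. Put $E=E_{\cc}$, and write $w|\alpha$ for the projection of $w\in E$ to $E_\alpha$. A null sequence in $E$ is determined by countably many points of $E$, so there are $\cc$ null sequences. List them in order type $\cc$ so that each occurs cofinally often.

We define closed sets $X_\alpha\subset E_\alpha$, starting from $X_0=\{0\}$. If the $\alpha$-th null sequence lies in $X_\alpha$, attach a ladder along it to get $X_{\alpha+1}$. Otherwise put $X_{\alpha+1}=X_\alpha$. For a limit ordinal $\alpha\le\cc$ let $X_\alpha$ be the closure of $\bigcup_{\beta<\alpha}X_\beta$. The next lemma, proved along with the construction, shows that Section \ref{Ladders} applies at every step.

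\begin{Lem}\label{AR}
There are retractions $r_\alpha\colon E_\alpha\to X_\alpha$ such that
\begin{equation}\label{Estimate}
\|r_\alpha(w)-r_\beta(w|\beta)\|\le3\,\|w-w|\beta\|\qquad\text{for }\beta\le\alpha,\ w\in E_\alpha .
\end{equation}
\end{Lem}
\pf
Put $r_{\alpha+1}(w,v)=\Phi(r_\alpha(w),v)$, where $\Phi$ comes from \ref{Retraction}, or $\Phi(x,v)=x$ if nothing was attached. Then \eqref{Estimate} persists, because the $\ell^1$-norm is additive on vectors with disjoint supports.

Let $\alpha$ be a limit ordinal and $w\in E_\alpha$. Since $\|w-w|\beta\|\to0$ as $\beta\to\alpha$, the net $r_\beta(w|\beta)$ is Cauchy by \eqref{Estimate}. Let $r_\alpha(w)\in X_\alpha$ be its limit. Inequality \eqref{Estimate} passes to the limit and gives
$$\|r_\alpha(w')-r_\alpha(w)\|\le\|r_\beta(w'|\beta)-r_\beta(w|\beta)\|+6\,\|w-w|\beta\|+3\,\|w'-w\|$$
for all $\beta<\alpha$. Hence $r_\alpha$ is continuous. By \eqref{Estimate} it extends every $r_\beta$, so it fixes every $X_\beta$ and therefore $X_\alpha$.
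\epf

\begin{Def}
$X(\pp)=X_{\cc}$. In this section we abbreviate it to $X$.
\end{Def}

By \ref{AR} the space $X$ is a retract of the Banach space $E$, so it is a complete AR of weight at most $\cc$. The cofinality of $\cc$ is uncountable. Hence $X=\bigcup_{\alpha<\cc}X_\alpha$, and each separable subset of $X$ lies in some $X_\alpha$ with $\alpha<\cc$. Thus \emph{a ladder has been attached along every null sequence in $X$}. If the sequence is at $z$, then its ladder $q\colon\hat P\to X$ satisfies, for $y\in P^\circ$,
\begin{equation}\label{Norms}
\begin{gathered}
\|q(y)\|=\|\rho(y)\|+\tau(y),\qquad \|q(y)-\rho(y)\|=\tau(y),\\
\|q(y)-z\|=\|\rho(y)-z\|+\tau(y).
\end{gathered}
\end{equation}

\begin{Prop}\label{Upper}
$\dim_G(X)\le3$ for all $G$. If $\Ext(\Q_{\pp},G)=0$, then $\dim_G(X)\le2$.
\end{Prop}
\pf
Let $k\ge3$, or let $k=2$ and $\Ext(\Q_{\pp},G)=0$. Since $X$ is contractible, by (F1) it suffices to show that $H^k(U;G)=0$ for every open $U\subset X$. Put $U_\alpha=U\cap X_\alpha$ and let $C_\alpha$ be the singular chain complex of $U_\alpha$.

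For a limit ordinal $\alpha$ put $C_{<\alpha}=\bigcup_{\beta<\alpha}C_\beta$. We claim that $C_\alpha/C_{<\alpha}$ is acyclic. The homotopy
$$(x,u)\mapsto r_\alpha\bigl((1-u)x+u\,(x|\beta)\bigr)$$
deforms $X_\alpha$ into $X_\beta$ and fixes $X_\beta$. By \eqref{Estimate} it moves $x$ by at most $6\|x-x|\beta\|$, which tends to $0$ uniformly on compact sets as $\beta\to\alpha$. So for large $\beta$ it moves a given relative cycle into $U_\beta$ within $U_\alpha$, keeping its boundary fixed. This proves the claim.

Let $c$ be a $k$-cocycle on $U$. As in Eklof's lemma \cite{EM}, we construct compatible cochains $b_\alpha$ on $C_\alpha$ with $\delta b_\alpha=c|C_\alpha$. The start is trivial, as $U_0$ has at most one point. Given $b_\alpha$, extend it in any way to a cochain $b$ on $C_{\alpha+1}$. Then $c-\delta b$ is a cocycle of the pair $(U_{\alpha+1},U_\alpha)$. By \ref{OneStep} it equals $\delta b'$ for a cochain $b'$ vanishing on $C_\alpha$, and we put $b_{\alpha+1}=b+b'$. At a limit ordinal the earlier cochains define a cochain on $C_{<\alpha}$, and we extend it in the same way using the claim. At the end $c=\delta b_{\cc}$.
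\epf

The lower bound comes from the outer region
$$X^+=\{x\in X\mid\|x\|>1\}.$$
Call an Abelian group $G$ \emph{$\pp$-reduced} if it is torsion-free and $\bigcap_km_kG=0$.

\begin{Prop}\label{NoHom}
If $G$ is $\pp$-reduced and $|G|<\cc$, then $\Hom(H_1(X^+),G)=0$.
\end{Prop}
\pf
Suppose that $\psi\colon H_1(X^+)\to G$ is non-zero. For $x,y\in X$ write $x\preceq y$ if $\|y\|-\|x\|\ge\frac12\|y-x\|$. Call an open set $U\subset X$ an \emph{upper set} if $x\in U$ and $x\preceq y$ imply $y\in U$. The set $X^+$ is an upper set, and so is any union of upper sets. By \eqref{Norms} we have $\rho(y)\preceq q(y)$ on every ladder. Therefore:
\begin{equation}\label{Annulus}
\text{if an upper set contains }\lambda_k(A_k),\text{ then it contains }q(A_k\times[0,h_{k+1}]).
\end{equation}

\emph{Step 1: a maximal upper set.} If $U\supset X^+$ is an upper set, then $H_1(X^+)\to H_1(U)$ is onto. Indeed, any loop in $U$ is $\lambda_0|A_0$ for some null sequence, which can be taken constant off $A_0$. The annulus \eqref{Annulus} moves this loop within $U$ to height $h_1\ge2$, and hence into $X^+$.

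Call an upper set $U\supset X^+$ \emph{good} if $\psi$ vanishes on the kernel of $H_1(X^+)\to H_1(U)$. The set $X^+$ is good. The union of a chain of good sets is good, since chains have compact carriers. Let $U$ be a maximal good set, and denote the induced homomorphism $H_1(U)\to G$ also by $\psi$.

\emph{Step 2: small loops.} The set $F=X\setminus U$ is complete and bounded. It is non-empty, because $H_1(X)=0$ and $\psi\ne0$. Ekeland's principle \cite{Ek} says that for a bounded continuous function $f$ on a non-empty complete metric space, and for $\eta>0$, there is a point $z$ with $f(y)\le f(z)+\eta\,d(y,z)$ for all $y$. Apply it to the norm on $F$ with $\eta=\frac14$. We get $z\in F$ such that
\begin{equation}\label{Cone}
\{y\in X\mid\|y\|>\|z\|+\tfrac14\|y-z\|\}\subset U .
\end{equation}
For $\delta>0$ consider
$$V=\{y\in X\mid\|y\|>\|z\|-\delta+\tfrac12\|y-z\|\},\qquad W=\{y\in V\mid\|y-z\|<4\delta\}.$$
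By the triangle inequality $V$ is an upper set, and it contains $z$. By \eqref{Cone} we have $V\cap F\subset W$. So $U\cup W=U\cup V$ is an upper set strictly larger than $U$, and it is not good. Hence $\psi$ is non-zero on the kernel of $H_1(U)\to H_1(U\cup W)$. By the Mayer--Vietoris sequence this kernel lies in the image of $H_1(U\cap W)$, which is generated by loops. Letting $\delta\to0$, we obtain loops $\gamma_k$ in $U$ which converge uniformly to $z$ and satisfy
$$g_k=\psi[\gamma_k]\ne0 .$$

\emph{Step 3: the equations.} Let $a=(a_k)$ be any sequence of zeros and ones. Define a null sequence at $z$ as follows. On the arc of $L_k$ let $\lambda_k$ be the image under $r_{\cc}$ of the segment from $z$ to the base point of $\gamma_k$. On $A_k$ let $\lambda_k$ be $\gamma_k$ if $a_k=1$, and the constant loop if $a_k=0$. Let $q$ be a ladder attached along $(\lambda_k)$.

By \eqref{Annulus} the loop $q(A_k\times\{h_{k+1}\})$ represents $a_k[\gamma_k]$ in $H_1(U)$. Next consider the mapping cylinder of $\phi_k\colon B_k\to L_k\vee B_{k+1}$, which lies in $P^\circ$ between the heights $h_{k+1}$ and $h_k$. Each point $y$ of it has $\|\rho(y)-z\|\le\varepsilon_k$ and, by \eqref{Heights}, $\tau(y)>2\varepsilon_k$. So \eqref{Norms} gives
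$$\|q(y)\|-\|z\|\ge\tau(y)-\varepsilon_k>\tfrac14(\tau(y)+\varepsilon_k)\ge\tfrac14\|q(y)-z\| .$$
By \eqref{Cone} the map $q$ takes this cylinder into $U$. Therefore the elements $b_k(a)=\psi[q(B_k\times\{h_k\})]$ of $G$ are defined and satisfy
$$b_k(a)=a_kg_k+p_kb_{k+1}(a).$$
Consequently, for every $j$,
\begin{equation}\label{Congruence}
b_0(a)\equiv\sum_{k<j}a_km_kg_k\pmod{m_jG}.
\end{equation}

\emph{Step 4: counting.} Since $G$ is $\pp$-reduced and $g_k\ne0$, there are indices $k_0<k_1<\cdots$ with $m_{k_i}g_{k_i}\notin m_{k_{i+1}}G$. Let $a\ne a'$ be sequences supported on these indices, and let them differ first at $k_i$. Then \eqref{Congruence} with $j=k_{i+1}$ shows that $b_0(a)\ne b_0(a')$. So $|G|\ge\cc$, a contradiction.
\epf

\begin{Thm}\label{Dimensions}
The space $X=X(\pp)$ has $\dim(X)=3$. For an Abelian group $G\ne0$:
\begin{itemize}
\item[(a)] if $\Ext(\Q_{\pp},G)=0$, then $\dim_G(X)=2$;
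\item[(b)] if $G$ is $\pp$-reduced and $|G|<\cc$, then $\dim_G(X)=3$.
\end{itemize}
In particular, $\dim_{\Z_{(l)}}(X)$ equals $3$ if $p_k\in l$ for infinitely many $k$, and $2$ otherwise.
\end{Thm}
\pf
Take a ladder $q$ attached along the constant null sequence at $0$. On it the norm equals the height, and $D=q(A_0\times[0,1])$ is a $2$-cell. Thus $\dim_G(X)\ge2$, and (a) follows from \ref{Upper}.

Let $Z=\{x\in X\mid\|x\|\ge1\}$. Then $Z\cap D=\partial D$, and the annulus $q(A_0\times[1,2])$ moves $\partial D$ within $Z$ into $X^+$. Under the assumptions of (b), every class in $\check H^1(Z;G)$ vanishes on all loops in $X^+$ by \ref{NoHom}. Hence it restricts to zero on $\partial D$. The Mayer--Vietoris sequence now gives an embedding
$$G=\check H^1(\partial D;G)\hookrightarrow\check H^2(Z\cup D;G)\cong\check H^3(X,Z\cup D;G).$$
Together with \ref{Upper} this proves (b).

The group $\Z_{(l)}$ is $\pp$-reduced if $p_k\in l$ for infinitely many $k$. Otherwise it is $p_k$-divisible for all but finitely many $k$. This gives the last claim. In particular $\dim_{\Z}(X)=3$, so $\dim(X)=3$ by (F3).
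\epf

\section{Bockstein ANRs}

\noindent{\bf Proof of Theorem \ref{MainB}.}
By \ref{Reduction} we may assume that $G\ne0$ is torsion-free. We may also assume that $n=\dim^c_G(X)$ is finite. Let $l$ be the set of primes $p$ with $pG\ne G$, and let $R=\Z_{(l)}$. Then $G$ is an $R$-module and $\sigma(G)=\sigma(R)$, so $\dim^c_R(X)=n$ by \ref{Bock}. By \ref{TorsionFree} and \ref{Free}, every closed set has arbitrarily small open neighborhoods $U$ for which $H_k(X,U;R)$ is zero for $k>n$ and free for $k=n$. Universal coefficients over $R$ give $H^k(X,U;G)=0$ for $k>n$. By (F1) we get $\dim_G(X)\le n$.

Thus $\dim_G(X)=\dim^c_G(X)$ for all $G$. Taking the supremum of the formula in \ref{Bock} over all compact subsets shows that $X$ is a Bockstein space.
\epf

\begin{Lem}\label{Small}
For every $\pp$, each subspace $Y\subset X(\pp)$ of weight less than $\cc$ has $\dim(Y)\le2$.
\end{Lem}
\pf
Let $X=X(\pp)$, and let $\hat\Z$ be the product of the groups of $p$-adic integers over all primes $p$. It is compact, so $\dim_{\hat\Z}(X)=2$ by \ref{Dimensions}(a). Since $\sigma(\hat\Z)=\sigma(\Z)$, Theorem \ref{Bock} gives $\dim^c_{\Z}(X)\le2$.

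Let $C_0$ be the convex hull of $Y$ in $E$, let $C_{i+1}$ be the convex hull of $C_i\cup r_{\cc}(C_i)$, and let $C$ be the closure of $\bigcup_iC_i$. Then $C$ is convex, has weight less than $\cc$, and satisfies $r_{\cc}(C)\subset C$. So $Y'=C\cap X$ is a retract of $C$, and hence an AR. By (F3) and Theorem \ref{MainB},
$$\dim(Y)\le\dim(Y')=\dim^c_{\Z}(Y')\le2 .$$
\epf

\noindent{\bf Proof of Theorem \ref{MainA}.}
Let $\pp$ list every prime exactly once, and let $X=X(\pp)$. Each Bockstein group is divisible by all primes with at most one exception. So \ref{Dimensions} gives $\dim_H(X)=2$ for all Bockstein groups $H$, and $\dim_{\Z}(X)=\dim(X)=3$. Lemma \ref{Small} bounds the dimension of the subspaces of small weight. It also shows that the weight of $X$ is exactly $\cc$.
\epf

For this space the formula of Theorem \ref{Bock} fails for $G=\Z$, so the answer to Problem \ref{Pr} is negative.

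\begin{Rem}
An AR of dimension less than $3$ cannot have larger dimension than all of its compact subsets. Indeed, for a non-empty open subset $U$ of an AR $X$ the group $H_1(X,U)\cong\tilde H_0(U)$ is free. So $\dim^c_{\Z}(X)\le1$ implies $\dim(X)\le1$ by \ref{TorsionFree}, (F1) and (F3). A gap larger than one is impossible in any dimension by \ref{TorsionFree}.
\end{Rem}

\begin{Cor}
All ANRs of weight $\aleph_1$ are Bockstein spaces if and only if the Continuum Hypothesis fails.
\end{Cor}
\pf
Use Theorem \ref{MainA} if $\aleph_1=\cc$, and Theorem \ref{MainB} otherwise.
\epf

\begin{Cor}
For an Abelian group $G$ with $|G|<\cc$ the following statements are equivalent:
\begin{enumerate}
\item $\dim_G(X)=\dim^c_G(X)$ for every ANR $X$,
\item $F(G)$ is divisible.
\end{enumerate}
\end{Cor}
\pf
By \ref{Reduction}, (2) implies (1). Suppose that $F(G)$ is not divisible, and let $G'\ne0$ be its quotient by the maximal divisible subgroup. Let $\pp$ contain every prime infinitely often and put $X=X(\pp)$. Then $G'$ is $\pp$-reduced, so $\check H^3(X,A;G')\ne0$ for some closed $A$ by \ref{Dimensions}(b). As $\dim(X)=3$, the map $\check H^3(X,A;G)\to\check H^3(X,A;G')$ is onto. Hence $\dim_G(X)=3$, while $\dim^c_G(X)\le2$ by \ref{Small}.
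\epf

The next corollary shows that Theorem \ref{Bock} cannot be repaired for ANRs by choosing another countable list of basic groups.

\begin{Cor}\label{NoBasis}
For every family $\mathcal G$ of fewer than $\cc$ Abelian groups there are completely metrizable $3$-dimensional ANRs $Y$ and $Y'$ such that $\dim_G(Y)=\dim_G(Y')$ for all $G\in\mathcal G$, but $\dim_R(Y)\ne\dim_R(Y')$ for some subring $R\subset\Q$.
\end{Cor}
\pf
We may assume that $\mathcal G\ne\emptyset$. Let $\mathcal A$ be a family of $\cc$ infinite sets of primes with pairwise finite intersections. For $l\in\mathcal A$ let $Y_l=X(\pp)$, where $\pp$ lists $l$ without repetitions. By \ref{Dimensions}, for $l,l'\in\mathcal A$ we have $\dim_{\Z_{(l')}}(Y_l)=3$ if and only if $l=l'$.

For each $G\in\mathcal G$ choose $l\in\mathcal A$ that maximizes $\dim_G(Y_l)$, and let $Y$ be the topological sum of the chosen spaces. Some $l'\in\mathcal A$ was not chosen. Put $Y'=Y\sqcup Y_{l'}$ and $R=\Z_{(l')}$. The cohomological dimension of a topological sum is the supremum over its summands, so $Y$, $Y'$ and $R$ are as required.
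\epf

For compact ANRs the logarithmic law $\dim(X\times Y)=\dim(X)+\dim(Y)$ was disproved by Dranishnikov \cite{Dr88} with two different $4$-dimensional ARs. Without compactness it fails in dimension $3$, and for a square.

\begin{Cor}
The complete AR $X=X(\pp)$ has $\dim(X^k)=2k+1$ for all $k\ge1$. In particular, $\dim(X)=3$ and $\dim(X\times X)=5$.
\end{Cor}
\pf
By \ref{Small} the compact subsets of $X^k$ have dimension at most $2k$. So $\dim(X^k)\le2k+1$ by \ref{TorsionFree}. On the other hand, $X$ contains a $2$-cell, so $X^k$ contains $X\times I^{2k-2}$. For a suitable closed $A\subset X$ we have
$$\check H^{2k+1}\bigl((X,A)\times(I^{2k-2},\partial I^{2k-2});\Z\bigr)\cong\check H^3(X,A;\Z)\ne0 .$$
\epf

Corollary \ref{NoBasis} leaves the following question open.

\begin{Problem}
Is there a set of Abelian groups whose cohomological dimensions determine all cohomological dimensions of every ANR?
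\end{Problem}

\end{document}
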